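# Trap-dressed pseudopotential, exact to all orders, for two confined ultracold atoms with van der Waals interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scattering length operator of Xiao, Zhang and Zhang extends the energy-dependent Huang-Yang pseudopotential to atoms with coupled internal states and center-of-mass (c.m.) motion. It is calibrated with the trap frozen at zero separation. We show that this causes an error of third order in $\beta=\beta_6/d_{\rm trap}$, the ratio of the van der Waals length to the trap length, and we remove the error to all orders. For any analytic trap and any finite set of channels, we construct an exact Bethe-Peierls boundary condition in all partial waves. It depends only on the trap at zero separation and its derivatives there, and the van der Waals tail remains as a regular perturbation. We prove that this condition and every nondegenerate level are convergent power series in $\beta$ and $\beta\ln\beta$, for finite or infinite scattering lengths. Within quantum defect theory we obtain all terms through $\beta^4$ in closed form, with a remaining error $O(\beta^5\ln^2\beta)$.

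## I. INTRODUCTION

The levels of two trapped atoms are used to measure scattering lengths and to fix the parameters of many-body models. They are usually calculated with the Huang-Yang pseudopotential (HYP) [2,3], which is equivalent to the Bethe-Peierls boundary condition

$$\psi(\mathbf r)=\frac Ar+B+O(r),\qquad A=-aB. \tag{1}$$

An energy-dependent scattering length $a$ improves the accuracy [4], and multichannel versions with higher partial waves are available [5]. Xiao, Zhang and Zhang [1] treated two further situations:

- (A) the trap couples the c.m. and relative motions;
- (B) the interaction does not commute with the internal-state Hamiltonian.

They replaced $a$ by an operator $\hat a_{\rm eff}(E)$ and calculated it with multichannel quantum defect theory (MQDT). Their construction freezes the trap at $\mathbf r=0$, keeps only the $s$ wave, and treats the van der Waals tail as ending before the trap sets in. No error estimate was given. Recent coupled-channel and heteronuclear calculations also use free-space scattering data as input [6,7].

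More is known for one channel in an isotropic harmonic trap. Werner and Castin evaluated the leading effect of the trap inside the interaction range [8]. X. Zhang derived an all-order expansion with free coefficients for finite-range forces [9], which was later extended to charged particles [10]. For the van der Waals potential, Chen and Gao developed a two-scale theory for weak confinement [11], and Du obtained radial solutions that include the trap [12]. These works rely on a separable radial equation. Convergent short-range expansions are known for compactly supported potentials without a trap [13].

In this work we obtain an exact local boundary condition in situations (A) and (B), with the tail and all partial-wave couplings included. To our knowledge, neither the convergence theorem nor the multichannel fourth-order formula below has been given before. Table I summarizes the comparison.

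**TABLE I.** Treatment of the trap inside the interaction range.

| Ref. | Trap | Channels | Interaction | Treatment |
|---|---|---|---|---|
| [1] | general | many | van der Waals, $s$ wave | neglected |
| [8] | isotropic harmonic | one | short range, $s$ wave | leading order |
| [9] | isotropic harmonic | one | finite range | all orders, free coefficients |
| [12] | isotropic harmonic | one | van der Waals | radial special solutions |
| This work | general | many | van der Waals, coupled partial waves | all orders, convergent |

Section II presents the general approach, Sec. III the closed form, and Sec. IV the size of the corrections. Section V concludes. The proofs are in the appendixes.

## II. GENERAL APPROACH

### A. System and basic idea

We set $\hbar=2\mu=1$, with $\mu$ the reduced mass, and measure lengths in units of $d_{\rm trap}$. As in the calculations of Ref. [1], we keep finitely many c.m. states. Together with the internal states they span $N$ channels. The Hamiltonian is

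$$\hat H=-\nabla^2+\hat V(\mathbf r)+\sum_\nu U_\nu(r)|\nu\rangle\langle\nu| . \tag{2}$$

The Hermitian $N\times N$ matrix $\hat V(\mathbf r)$ contains the c.m. kinetic energy, the trap and the internal-state Hamiltonian. It need not commute with the interaction. We make three assumptions.

(i) $\hat V$ is locally bounded, bounded below, and analytic near $\mathbf r=0$.

(ii) $U_\nu(r)=\beta^{-2}\mathcal U_\nu(r/\beta)$, where $\mathcal U_\nu(x)$ is bounded and equals $-x^{-6}$ beyond a fixed $x_b$. The core may depend analytically on $\beta$. We also allow the *MQDT model*, in which $\mathcal U_\nu=-x^{-6}$ holds down to $x=0$ for $l=0,1$, with energy-independent short-range phases analytic in $\beta$.

(iii) At $\beta=0$, no $\mathcal U_\nu$ has a zero-energy bound state with $l\ge1$.

There is no restriction on $s$-wave resonances. We write the scattering lengths as $a_\nu=\tan\vartheta_\nu(\beta)$. They may be of order $\beta$, of order one, or infinite. The symbols $\hat a$ and $\hat\vartheta$ denote the corresponding diagonal matrices.

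Let $\hat Q=\hat V-E$. Outside the core, the wave function obeys

$$\left[-\nabla^2+\hat Q(\mathbf r)-\beta^4r^{-6}\right]\psi=0 . \tag{3}$$

The basic idea is to use a shell

$$r_1<r<r_2,\qquad r_1=x_1\beta,$$

where $x_1$ is a large constant and $r_2$ a small one. In this shell neither the trap nor the tail is dropped, but both can be iterated. The iteration gives

$$\psi=\sum_{lm}\left(c_{lm}r^l+d_{lm}r^{-l-1}\right)Y_{lm}+\cdots . \tag{4}$$

The dots stand for all other terms $r^n(\ln r)^jY_{lm}$, which Eq. (3) determines from $c$ and $d$. We write the $s$- and $p$-wave parts of the displayed sum as

$$\frac Ar+B+\mathbf C\cdot\mathbf r+\frac{\mathbf D\cdot\mathbf r}{r^3}.$$

The effect of the region $r<r_1$ is then a linear relation between $c$ and $d$.

### B. Construction of the boundary condition

To cover all scattering lengths at once, we rotate the $s$-wave pair and define

$$\mathsf c=(\cos\hat\vartheta\,B-\sin\hat\vartheta\,A,\ c_{l\ge1}),\qquad \mathsf d=(\cos\hat\vartheta\,A+\sin\hat\vartheta\,B,\ d_{l\ge1}).$$

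The ordinary HYP is the condition $\mathsf d=0$.

***Result 1.*** *Let $E$ lie in a bounded set and let $\beta$ be sufficiently small. Every solution of Eq. (3) in the shell has a unique convergent expansion (4). It continues to a solution of $\hat H\psi=E\psi$ in the whole ball $r<r_2$ if and only if*

$$\mathsf d=-\hat{\mathcal A}(E)\,\mathsf c,\qquad \hat{\mathcal A}(E)=\sum_{i+j\ge1}\hat{\mathcal A}_{ij}(E)\,\beta^i(\beta\ln\beta)^j . \tag{5}$$

*The series converges in norm as a map from $r_2^lc_{lm}$ to $r_2^{-l-1}d_{lm}$. Each $\hat{\mathcal A}_{ij}$ involves finitely many partial waves. It is a polynomial in $E$, $\hat V(0)$ and finitely many derivatives of $\hat V$ at $\mathbf r=0$.*

The proof is in Appendixes A and B. The statement is local, so it applies to scattering states as well as bound states.

The coefficients are found in three steps.

1. Start from the regular zero-energy solutions for the potentials $\mathcal U_\nu$.
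2. Add the perturbation $\beta^2\hat Q(\beta\mathbf x)$ order by order, integrating outward from $x=0$.
3. Expand at large $x$ and read off $c$ and $d$.

### C. Energy spectrum

Let $\hat H_0$ be the Hamiltonian with the trap $\hat V$ and the ordinary HYP, with scattering lengths $\tan\vartheta_\nu(0)$. We consider energies below the threshold $\Sigma=\liminf_{r\to\infty}\min{\rm spec}\,\hat V(\mathbf r)$.

***Result 2.*** *Let $E_0<\Sigma$ have multiplicity $n_0\ge0$ as an eigenvalue of $\hat H_0$. For small $\beta$:*

*(a) $\hat H$ has exactly $n_0$ levels near $E_0$. They are the energies at which a decaying solution of Eq. (3) obeys Eq. (5).*

*(b) If $n_0=1$, the level is a convergent power series in $\beta$ and $\beta\ln\beta$. If $n_0>1$, the same holds for the symmetric polynomials of the levels.*

*(c) An analytic change of $\hat{\mathcal A}(E)$ of small norm $\delta$ moves each level by $O(\delta)$, even when $n_0>1$. In particular, keeping $i+j\le\mathcal N$ in Eq. (5) gives an error $O(|\beta\ln\beta|^{\mathcal N+1})$.*

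The proof is in Appendix C. It also shows that a nondegenerate level is analytic in the coefficient $\beta^4$ of Eq. (3), regarded as an independent variable. The tail can therefore be included by convergent perturbation theory about a zero-range problem.

## III. CLOSED FORM THROUGH FOURTH ORDER

We now specialize to the MQDT model, the approximation used in Ref. [1]. Let $\hat a_p$ be the diagonal matrix of $p$-wave scattering volumes, defined by $\tan\delta_1\simeq-a_pk^3$. By assumption (iii), $\hat a_p=O(\beta^3)$. The trap enters through three operators:

$$\hat Q_0=\hat V(0)-E,\qquad \hat{\mathbf V}_1=\nabla\hat V(0),\qquad \hat V_2=\tfrac16\nabla^2\hat V(0).$$

With $\gamma$ denoting Euler's constant, we define

$$\bar a=\frac{2\pi\beta}{\Gamma(1/4)^2},\qquad L_0=\frac{\gamma+\ln(2\beta^2)}{15},\qquad L_1=\frac{\gamma+\pi/2+\ln\beta^2}{20},$$

$$\hat\chi=\beta^4\left(L_1-\tfrac1{20}\right)+\tfrac{9\pi}{20}\,\bar a\,\hat a_p .$$

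***Result 3.*** *Let $E_0$ be a nondegenerate level of $\hat H_0$, with normalized eigenfunction $\Phi$. Let $E_{\rm BP}$ be the nearby eigenvalue of the tail-free equation $(-\nabla^2+\hat Q)\psi=0$, $r>0$, with $d_{l\ge2}=0$ and*

$$A=A_0+\frac{\beta^2}{3}\hat Q_0(A_0+2\bar aB_0)-\beta^4\Big[\big(L_0+\tfrac1{15}\big)\hat Q_0^2+\big(L_0-\tfrac1{10}\big)\hat V_2\Big]A_0, \tag{6a}$$

$$\begin{aligned}B={}&B_0-\frac{\beta^2}{3\bar a}\hat Q_0(A_0+\bar aB_0)-\frac{\pi\beta^4}{30\bar a}\big(\hat Q_0^2+\hat V_2\big)A_0\\&+\beta^4\Big[\big(L_0-\tfrac2{45}\big)\hat Q_0^2+\big(L_0-\tfrac1{10}\big)\hat V_2\Big]B_0+\hat{\mathbf V}_1\cdot\hat\chi\,\mathbf C,\end{aligned} \tag{6b}$$

$$\mathbf D=-3\hat a_p\mathbf C-\hat\chi\,\hat{\mathbf V}_1A_0 . \tag{6c}$$

*Here the auxiliary channel vectors satisfy $\cos\hat\vartheta\,A_0+\sin\hat\vartheta\,B_0=0$, that is, $A_0=-\hat aB_0$. Then the exact level is*

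$$E=E_{\rm BP}-\beta^4\,{\rm Pf}\!\int\frac{|\Phi|^2}{r^6}\,d^3r+O(\beta^5\ln^2\beta). \tag{7}$$

The symbol Pf denotes Hadamard's finite part: the constant term of $\int_{r>\rho}$ when it is expanded in powers of $\rho$ and $\ln\rho$. Such integrals have been used for point interactions in Ref. [14]. Nondegeneracy within a symmetry class is sufficient. The derivation is in Appendix D.

Equations (6) are polynomial in $E$, so open and closed channels need no separate treatment. They pass three checks.

- The flux $A^\dagger B-B^\dagger A+\mathbf D^\dagger\!\cdot\mathbf C-\mathbf C^\dagger\!\cdot\mathbf D$ vanishes through order $\beta^4$.
- The dependence of $L_0$ and $L_1$ on the unit of length cancels that of the finite part.
- For one channel without a trap, $B/A=-1/a+r_ek^2/2+\cdots$ with $r_e=\frac{2\beta^2}{3\bar a}(1-2\bar a/a+2\bar a^2/a^2)$. This is the known van der Waals effective range [15].

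## IV. SIZE OF THE CORRECTIONS

### A. Error of the frozen-trap approximation

Freezing the trap and keeping only the $s$ wave removes $\hat{\mathbf V}_1$, $\hat V_2$ and $\hat a_p$ from Eqs. (6). Call the resulting level $E_{\rm fr}$. The Green identity (D6) gives

$$E-E_{\rm fr}=12\pi\,\mathbf C^\dagger\!\cdot\hat a_p\mathbf C-\frac{2\pi^2\beta^4}{15\bar a}A^\dagger\hat V_2A+O(\beta^4\ln\beta), \tag{8}$$

where $A$ and $\mathbf C$ are the coefficients of $\Phi$. Both terms are of order $\beta^3$. The first is the usual $p$-wave shift. The second is the multichannel van der Waals form of the effect considered in Ref. [8].

For a direct comparison with Ref. [1], take one channel with $a=\infty$ in an isotropic harmonic trap. With $d_{\rm trap}=\sqrt{\hbar/\mu\omega}$, we have $V=r^2$, and the energy unit is $\hbar\omega/2$. The tail-free solution [3] and Eqs. (6) give, through order $\beta^4$,

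$$-2\frac{\Gamma(3/4-E/4)}{\Gamma(1/4-E/4)}=\frac{\beta^2E}{3\bar a}+\frac{\beta^4}{\bar a}\left[\frac{E^2}{9}-\frac{\pi}{30}(E^2+1)\right]. \tag{9}$$

For the ground state, $E_0=1$ and $\Phi\propto e^{-r^2/2}/r$. The finite part in Eq. (7) adds $8\beta^4/15$.

The prescription of Ref. [1] puts $k\cot\delta_s$ on the right side of Eq. (9). By Result 1 with constant $V$, this equals the same expression with $E^2+1$ replaced by $E^2$, up to $O(\beta^4)$. Indeed, the tail beyond $r_2$ changes $\delta_s$ only at that order. The left side has slope $\sqrt\pi/2$ at $E=1$. Hence, in physical units,

$$E-E_{\text{Ref. [1]}}=\hbar\omega\left[-\frac{\Gamma(1/4)^2}{60\sqrt\pi}\,\beta^3+O(\beta^4)\right]. \tag{10}$$

The coefficient is $-0.124$. Thus the third-order error is present even when the exact phase shift is used.

### B. Optical lattices and heteronuclear pairs

For the lattice of Ref. [1], with wave number $k_L$ and c.m. coordinate $\hat{\mathbf R}$,

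$$\hat{\mathbf V}_1=0,\qquad \hat V_2=\tfrac13\sum_{i=x,y,z}\cos(2k_L\hat R_i).$$

The operator $\hat V_2$ couples c.m. levels in which $\hat a_{\rm eff}$ is diagonal. For Yb at lattice depth $s_f=30$, one has $\omega\approx2\pi\times22$ kHz and $\beta\approx0.12$. The scales $\hbar\omega\beta^3$ and $\hbar\omega\beta^5$ then correspond to about 40 Hz and 0.6 Hz, and Eq. (10) to about $-5$ Hz. These are estimates of size; we have not refitted experimental data.

For two species in concentric harmonic traps, $\hat{\mathbf V}_1=\mu(\omega_1^2-\omega_2^2)\hat{\mathbf R}$ in physical units. The $\hat\chi$ terms in Eqs. (6) then mix the $s$ and $p$ waves at short range while changing the c.m. state.

## V. CONCLUSIONS AND OUTLOOK

We have replaced the frozen-trap scattering length operator by an exact local boundary condition with a convergent expansion. Its closed fourth-order form lowers the error from $\beta^3$ to $O(\beta^5\ln^2\beta)$. The only additional atomic input is the $p$-wave scattering volume.

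The results have three limits. First, they hold at fixed $N$, and we have not evaluated the radius of convergence for a particular experiment. Second, resonances with $l\ge1$ are excluded. Third, Eqs. (6) omit nonuniversal core effects, which for real atoms can exceed the third-order terms. Results 1 and 2 include those effects.

## APPENDIX A: SERIES SOLUTIONS IN THE SHELL

Let $\mathcal X=L^2(S^2)\otimes\mathbb C^N$, and let $\hat l$ multiply the partial wave $l$ by $l$. Write $\hat Q=\sum_kr^k\hat Q_k$, where $r^k\hat Q_k$ is a homogeneous polynomial of degree $k$. With $y=\ln r$, Eq. (3) becomes

$$(\partial_y-\hat l)(\partial_y+\hat l+1)\psi=\Big(\sum_kr^{k+2}\hat Q_k-\beta^4r^{-4}\Big)\psi . \tag{A1}$$

### 1. Inverse of the left side

Let $P(y)=\sum_jP_jy^j$ be a polynomial with values in the wave $l$. On $r^nP$, the left side of Eq. (A1) acts as $(\partial+p)(\partial+q)$, with

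$$p=n-l,\qquad q=n+l+1 .$$

Define $G=(\partial+p)^{-1}(\partial+q)^{-1}$ on polynomials. Since $q-p$ is odd, at most one of $p,q$ vanishes. The corresponding factor is taken as $\int_0^y$ and applied last. Thus $G$ never produces the terms displayed in Eq. (4).

Use the norm $\|P\|^2=\sum_j(2^jj!)^2\|P_j\|^2$. Then $\|\partial\|=1/2$ and $\|\int_0^y\|=2$, so $\|(\partial+p)^{-1}\|\le4/(1+|p|)$ for every integer $p$. Since $|p|+|q|\ge l+|n|$,

$$\|(1+l+|n|)\,G\|\le16 . \tag{A2}$$

Also, $\|P(y)\|_{\mathcal X}\le2\|P\|\max(1,|y|)^{\deg P}$.

### 2. Counting the logarithms

Split $\hat Q_k$ into $k+1$ pieces that change $l$ by $\Delta=-k,-k+2,\dots,k$. Each has norm at most $\|\hat Q_k\|_\infty$. Iterating Eq. (A1) from $r^{\hat l}c$ or $r^{-\hat l-1}d$ gives a sum over paths. Each step of a path is a *tail step* $-G\beta^4r^{-4}$, or a *trap step*, which is $Gr^{k+2}$ times one of these pieces.

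Set $\sigma=p$ on paths starting from $c$, and $\sigma=q$ on paths starting from $d$. Initially $\sigma=0$. A tail step lowers $\sigma$ by 4. A trap step raises it by $k+2\mp\Delta$, an even number between 2 and $2k+2$.

The other member of the pair $p,q$ stays odd. A new logarithm therefore appears only when $\sigma$ returns to zero. Each return needs at least one tail step, and trap steps with $\sum(k+2)\ge3$.

Consider a path with $m$ tail steps and total trap degree $K=\sum(k+2)$. Its contribution is

$$r^K(\beta/r)^{4m}\,T(y)\,r^{\hat l}c\quad\text{or}\quad r^K(\beta/r)^{4m}\,T(y)\,r^{-\hat l-1}d .$$

Here $T$ is an operator-valued polynomial, independent of $\beta$, whose degree $j$ satisfies

$$j\le m,\qquad 3j\le K. \tag{A3}$$

### 3. Convergence and completeness

Let $\eta=r_1/r_2$. By Eq. (A3), $(r/r_2)^K(r_1/r)^{4m}\le\eta^{3j}$ in the shell. For small $\beta$, this factor absorbs $\max(1,|y|)^j$. By Eq. (A2), the sum over paths is then bounded by a geometric series with ratio

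$$\kappa=16\Big[x_1^{-4}+\sum_k(k+1)r_2^{k+2}\|\hat Q_k\|_\infty\Big].$$

Analyticity of $\hat V$ lets us make $\kappa$ as small as we wish by choosing $x_1$ large and $r_2$ small. The sum $\delta\psi$ over nonempty paths obeys

$$\|(1+\hat l)\delta\psi\|+\|r\partial_r\delta\psi\|\le{\rm const}\times\kappa\big(\|r^{\hat l}c\|+\|r^{-\hat l-1}d\|\big). \tag{A4}$$

The map from $(r_2^{\hat l}c,\ r_1^{-\hat l-1}d)$ to the boundary values $(\psi(r_2),\psi(r_1))$ is

$$\begin{pmatrix}1&\eta^{\hat l+1}\\ \eta^{\hat l}&1\end{pmatrix}+O(\kappa),$$

which is invertible. The potential in Eq. (3) is bounded by $\kappa/(16r^2)<1/(4r^2)$. Hardy's inequality therefore shows that the boundary values determine the solution. Hence every solution has exactly one expansion (4).

## APPENDIX B: PROOF OF THE BOUNDARY CONDITION

For $x=r/\beta<x_1$, the equation is

$$[-\nabla_x^2+\hat{\mathcal U}+\beta^2\hat Q(\beta\mathbf x)]\psi=0 .$$

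Choose $x_1$ so that zero is not a Dirichlet eigenvalue in this ball at $\beta=0$. Only a discrete set of values is excluded. The interior solutions are then characterized by $r\partial_r\psi=\Lambda_{\rm in}\psi$ at $r_1$, with

$$\Lambda_{\rm in}=\Lambda^{(0)}(\beta)+\beta^2\Lambda'(E,\beta).$$

The operator $\Lambda^{(0)}$ belongs to the problem with $\hat Q=0$ and is diagonal in $\nu$ and $l$. Both $\Lambda^{(0)}-\hat l$ and $\Lambda'$ are bounded and analytic.

To see this, subtract from $\psi$ the harmonic function with the same boundary value, cut off near the origin. The remainder is the Dirichlet resolvent applied to an $L^2$ source. It is analytic in the parameters and lies in $H^2$ near the sphere, so its normal derivative lies in $\mathcal X$.

Insert the series into $(2\hat l+1)^{-1}(r\partial_r-\Lambda_{\rm in})\psi(r_1)=0$. This gives

$$(F+\beta^2F')\,r_1^{\hat l}c+(S+\beta^2S')\,r_1^{-\hat l-1}d=0 . \tag{B1}$$

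The diagonal operators $F(\beta)$ and $S(\beta)$ collect $\Lambda^{(0)}$ and the paths with $K=0$. Every other path has $K\ge2$ and $K\ge3j$, so that

$$r_1^K(\ln r_1)^j=r_1^2\,r_1^{K-2-j}(x_1\lambda+r_1\ln x_1)^j,\qquad\lambda=\beta\ln\beta,$$

with nonnegative exponents. The geometric bound of Appendix A still holds when $\beta$ and $\lambda$ are small independent complex numbers. Thus $F'$ and $S'$ are bounded and analytic in $(E,\beta,\lambda)$.

The equality $S_{\nu l}=0$ means that the zero-energy solution behaving as $r^{-l-1}$ is regular at the origin. Assumption (iii) excludes this for $l\ge1$. Moreover, $S_{\nu l}\to-1$ as $l\to\infty$. Hence $S$ has a bounded inverse on $l\ge1$.

For $l=0$, we have $a_\nu=r_1F_{\nu0}/S_{\nu0}$, and $F_{\nu0}$ and $S_{\nu0}$ cannot vanish together. Multiply this row of Eq. (B1) by

$$r_1\,(S_{\nu0}^2+r_1^2F_{\nu0}^2)^{-1/2}.$$

This factor has a branch analytic at $\beta=0$, whether or not $S_{\nu0}(0)$ vanishes. The leading part of the row becomes $\cos\vartheta_\nu A_\nu+\sin\vartheta_\nu B_\nu$. In every row, the only remaining negative power occurs in $\beta^2S'A/r_1$, which is analytic and $O(\beta)$.

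Equation (B1) is now an analytic $O(\beta)$ perturbation of an invertible system for $\mathsf d_{l=0}$ and $r_1^{-\hat l-1}d_{l\ge1}$. Solving it gives Eq. (5).

Passing to the normalization at $r_2$ puts a factor $\eta^{l+1}$ on each outgoing wave $l\ge1$, and $\eta^{l'}$ on each incoming wave $l'$. Only finitely many waves therefore contribute at a given order. Since $\hat Q_k$ always comes with $\beta^{k+2}$, each coefficient is a polynomial in finitely many $\hat Q_k$. This proves Result 1. ∎

## APPENDIX C: PROOF OF RESULT 2

### 1. Matching to the exterior

Choose $r_2$ so that $E_0$ is not a Dirichlet eigenvalue of $-\nabla^2+\hat V$ in $r>r_2$. This is possible because these eigenvalues increase strictly with $r_2$. Decaying solutions obey $r\partial_r\psi=\Lambda_{\rm out}\psi$ at $r_2$. By the argument of Appendix B, $\Lambda_{\rm out}+\hat l+1$ is bounded and analytic in $(E,\beta^4)$.

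For $z=r_2^{\hat l}\mathsf c\in\mathcal X$, let $\Psi(E,z)$ be the solution of Result 1 in $r<r_2$. Continue it outside by the decaying solution with the same boundary value. The jump of its derivative defines

$$\mathbb Mz=(2\hat l+1)^{-1}(r\partial_r-\Lambda_{\rm out})\Psi(r_2^-).$$

Since $j\le m$, the shell series at $r_2$ is a convergent power series in $\beta^4$. Thus $\mathbb M$ is analytic in $(E,\beta,\lambda)$. By Eq. (A4), $\mathbb M-1$ gains one angular derivative and is compact. The null vectors of $\mathbb M$ correspond one to one to the eigenfunctions of $\hat H$.

At $\beta=\lambda=0$ there are no tail steps, and $\mathsf d=0$. The series then converges for $0<r\le r_2$ and obeys Eq. (1). Conversely, an eigenfunction of $\hat H_0$, minus the series generated by its term $A/r$, is regular. By Dirichlet uniqueness in the ball, it is a series with $d=0$. So the null vectors at $\beta=0$ correspond to the eigenfunctions of $\hat H_0$.

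### 2. Counting and analyticity

Suppose $\mathbb Mz=0$ and $\mathbb Mz'+(\partial_E\mathbb M)z=0$. Then

$$\Psi'=\partial_E\Psi(E,z)+\Psi(E,z')$$

has no jump and satisfies $(\hat H-E)\Psi'=\Psi(E,z)$. Self-adjointness forces $\Psi(E,z)=0$, hence $z=0$. The same argument applies to $\hat H_0$.

Take the Schur complement of $\mathbb M$ with respect to its kernel and cokernel at $(E_0,0,0)$. This gives an analytic $n_0\times n_0$ matrix $\mathfrak m(E,\beta,\lambda)$ that vanishes at that point. The preceding argument has two consequences:

- $\partial_E\mathfrak m(E_0,0,0)$ is invertible;
- at physical parameter values, the order of each zero of $\det\mathfrak m$ equals the multiplicity of the level.

By the Weierstrass preparation theorem, these zeros are the roots of a monic polynomial of degree $n_0$ whose coefficients are analytic in $(\beta,\lambda)$. This proves (a) and (b). The argument is unchanged if the tail strength in Eq. (3) is an independent small variable.

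### 3. Stability

As $\beta\to0$ and $E\to E_0$, $\Psi(E,z)$ converges in $L^2$ to its zero-range limit. Indeed, it is bounded in $\mathcal X$ by ${\rm const}\times\|z\|/r$ in the shell, and its norm in $r<r_1$ is $O(\beta^{1/2})$.

Choose orthonormal eigenfunctions with levels $E_i$. The corresponding null vectors $v_i$ of $\mathfrak m(E_i)$ therefore form a basis whose condition number stays bounded. Near $E_0$,

$$\mathfrak m(E)v_i=(E-E_i)\,[\partial_E\mathfrak m(E_0,0,0)+o(1)]\,v_i .$$

It follows that $\|\mathfrak m(E)^{-1}\|\le{\rm const}/\min_i|E-E_i|$.

A change of $\hat{\mathcal A}$ by $\delta$ changes $\mathfrak m$ by $O(\delta)$. All roots then stay in discs of radius $O(\delta)$ around the $E_i$. By continuity in the size of the change, each connected cluster of discs keeps its number of roots. This proves (c). ∎

## APPENDIX D: MQDT CALCULATION

### 1. Terms that contribute

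At $r\sim\beta$, the amplitude $A$ contributes to $\psi$ at order $\beta^{-1}$, and $c_{l'}$ at order $\beta^{l'}$. Trap insertions of total degree $K$ supply a factor $\beta^K$. To change $l'$ into $l$ they need $K\ge|l-l'|+2$ and $K\equiv l-l'\pmod 2$. A term of size $\beta^e$ in the wave $l$ contributes $\beta^{e-l}$ to $c_l$ and $\beta^{e+l+1}$ to $d_l$.

Through order $\beta^4$, we can therefore set $d_{l\ge2}=0$. We need only $\hat Q_0$, $\hat Q_0^2$ and $\hat V_2$ within the $s$ wave, and one factor $\hat{\mathbf V}_1$ between the $s$ and $p$ waves. By Appendix B, each logarithm carries at least $\beta^2$, so the omitted terms are $O(\beta^5\ln^2\beta)$.

Temporarily use $\beta_6$ as the unit of length. Write $\psi=(u+\mathbf v\cdot\mathbf r/r)/r+\cdots$ and $\mathcal L=\partial_r^2+r^{-6}$. The relevant equations are

$$\mathcal Lu=(\hat Q_0+\hat V_2r^2)u+\tfrac r3\hat{\mathbf V}_1\cdot\mathbf v,\qquad(\mathcal L-2r^{-2})\mathbf v=r\hat{\mathbf V}_1u .$$

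The zero-energy solutions are, with $\xi=1/(2r^2)$,

$$\phi_\alpha=4^\alpha\Gamma(1+\alpha)\sqrt r\,J_\alpha(\xi)=r^{1/2-2\alpha}\Big[1-\frac{1}{16(1+\alpha)r^4}+\cdots\Big].$$

Put $f=\phi_{1/4}$, $g=\phi_{-1/4}$, $f_1=\phi_{3/4}$ and $g_1=\phi_{-3/4}$. At zeroth order,

$$u_0=A_0f+B_0g,\qquad\mathbf v_0=\mathbf D_0f_1+\mathbf C_0g_1,$$

with $A_0=-\hat aB_0$ and $\mathbf D_0=-3\hat a_p\mathbf C_0$. These functions oscillate with envelope $r^{3/2}$ as $r\to0$. We choose each correction to be $o(r^{3/2})$, which preserves the short-range phases.

### 2. The $s$ wave

Differentiation gives

$$\mathcal L\big(\tfrac12r^2u_0-\tfrac13r^3u_0'\big)=u_0,\qquad \mathcal L(r^4u_0)=12r^2u_0+8r^3u_0',$$

$$\mathcal L\big(\tfrac52r^4u_0-r^5u_0'\big)=(30r^2+4r^{-2})u_0 .$$

Also, $\mathcal L\,\partial_\alpha\phi_\alpha=8\alpha r^{-2}\phi_\alpha$ at $\alpha=\pm1/4$.

Let $\mathcal J$ replace $J_\alpha$ by the Neumann function $Y_\alpha$. Then

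$$\mathcal Jf=f-g/\bar a,\qquad \mathcal Jg=2\bar af-g,\qquad\mathcal J^2=-1 .$$

For $\xi\to\infty$, $\partial_\xi J_\alpha\simeq-Y_\alpha$ and $\partial_\alpha J_\alpha\simeq\frac\pi2Y_\alpha$. The corrections multiplying $\hat Q_0$, $\hat V_2$ and $\hat Q_0^2$ are therefore, respectively,

$$u^{(1)}[u_0]=\tfrac12r^2u_0-\tfrac13r^3u_0'+\tfrac13\mathcal Ju_0, \tag{D1}$$

$$u^{(V)}[\phi_\alpha]=\tfrac1{12}r^4\phi_\alpha-\tfrac1{30}r^5\phi_\alpha'-\frac{4^\alpha\Gamma(1+\alpha)}{60\alpha}\sqrt r\,\Big(\partial_\alpha J_\alpha-\frac\pi2Y_\alpha\Big), \tag{D2}$$

$$u^{(2)}[u_0]=u^{(V)}[u_0]-\tfrac1{24}r^4u_0+\tfrac13u^{(1)}[\mathcal Ju_0]. \tag{D3}$$

Expand these at large $r$, using Eq. (10.15.1) of Ref. [16], and take the coefficients of $r^0$ and $r^1$. The contributions to $(A,B)$ are given by the following matrices acting on $(A_0,B_0)$:

$$T^{(1)}=\frac13\begin{pmatrix}1&2\bar a\\-1/\bar a&-1\end{pmatrix},\qquad T^{(V)}=\begin{pmatrix}\frac{307}{1200}-L_0&-\frac{\pi\bar a}{15}\\[2pt]-\frac{\pi}{30\bar a}&L_0-\frac{11}{720}\end{pmatrix},$$

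$$T^{(2)}=T^{(V)}+{\rm diag}\big(\tfrac1{480}-\tfrac19,\ \tfrac1{288}-\tfrac19\big). \tag{D4}$$

When trap units are restored, $\ln r$ becomes $\ln(r/\beta)$. This supplies the $\ln\beta$ in $L_0$, and likewise in $L_1$ below. The upper right entries of $T^{(V)}$ and $T^{(2)}$ are of fifth order.

### 3. Mixing of the $s$ and $p$ waves

The Weber-Schafheitlin integral, Eq. (10.22.57) of Ref. [16], gives

$$\int_0^\infty\! r^n\phi_\alpha\phi_{\alpha'}dr=\frac{4^{\alpha+\alpha'-s}\,\Gamma(1+\alpha)\Gamma(1+\alpha')\Gamma(s)\,\Gamma\big(\frac{\alpha+\alpha'-s+1}2\big)}{\Gamma\big(\frac{s+\alpha+\alpha'+1}2\big)\Gamma\big(\frac{s+\alpha-\alpha'+1}2\big)\Gamma\big(\frac{s-\alpha+\alpha'+1}2\big)}$$

for $0<s=2+n/2<\alpha+\alpha'+1$. Continuing to $n=1$ and dropping the pole, where present, gives the finite part. At large $r$, therefore,

$$\int_0^r\! rff_1\,dr=r-\tfrac{9\pi\bar a}{20}+\tfrac1{35}r^{-3}+\cdots,$$

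$$\int_0^r\! rfg_1\,dr=\tfrac14r^4-\tfrac3{10}\ln r+\tfrac3{20}\big(\gamma+\tfrac\pi2-\tfrac{97}{30}\big)+\cdots .$$

We also need $\int_0^r rgg_1\,dr=\frac15r^5-\frac13r+{\rm const}+O(r^{-3})$.

For a source $w$, the required particular solutions are

$$g\int_0^rfw-f\int_0^rgw\quad(s\text{ wave}),\qquad \tfrac13\Big(g_1\int_0^rf_1w-f_1\int_0^rg_1w\Big)\quad(p\text{ wave}).$$

Reading off the coefficients and restoring $\beta$, we obtain

$$\begin{aligned}\mathbf C&=\mathbf C_0-\tfrac{3\pi\bar a}{20}\hat{\mathbf V}_1A_0+O(\beta^2),\\ \mathbf D&=\mathbf D_0+\beta^4\big(\tfrac{109}{1200}-L_1\big)\hat{\mathbf V}_1A_0,\\ B_{\rm mix}&=\hat{\mathbf V}_1\cdot\Big[\beta^4\big(L_1-\tfrac{13}{240}\big)\mathbf C_0-\tfrac{3\pi\bar a}{20}\mathbf D_0\Big].\end{aligned} \tag{D5}$$

Here $B_{\rm mix}$ is added to the value of $B$ from Eq. (D4). Equations (D4) and (D5) give the boundary condition (5) through fourth order.

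### 4. The tail

The tail can be treated to first order, with the eigenfunction $\Phi$ of $\hat H_0$. The relevant parts of $\Phi$ are

$$\begin{aligned}u={}&\big[1+\tfrac12\hat Q_0r^2+(\tfrac1{24}\hat Q_0^2+\tfrac1{12}\hat V_2)r^4\big]A\\&+\big[r+\tfrac16\hat Q_0r^3+(\tfrac1{120}\hat Q_0^2+\tfrac1{20}\hat V_2)r^5\big]B+\tfrac1{60}r^5\hat{\mathbf V}_1\cdot\mathbf C,\\ \mathbf v={}&r^2\mathbf C+\tfrac14r^3\hat{\mathbf V}_1A .\end{aligned}$$

Let $\hat Z=\hat Q_0^2+\hat V_2$. The relevant terms with one tail step are $\beta^4$ times

$$\begin{aligned}\tilde u={}&\big[-\tfrac1{20}r^{-4}-\tfrac{11}{120}\hat Q_0r^{-2}+\tfrac2{15}\hat Z\ln r\big]A\\&-\big[\tfrac1{12}r^{-3}+\tfrac18\hat Q_0r^{-1}+\tfrac2{15}\hat Zr\ln r\big]B-\tfrac1{10}r\ln r\,\hat{\mathbf V}_1\cdot\mathbf C,\\ \tilde{\mathbf v}={}&-\tfrac14r^{-2}\mathbf C+\tfrac1{10}r^{-1}\ln r\,\hat{\mathbf V}_1A .\end{aligned}$$

Switch on the tail and let the coefficients change by $\delta A$, $\delta B$ and $\delta\mathbf D$. Apply Green's identity in $r>\rho$ and take the constant term in $\rho$. The tail contributes $4\pi\beta^4\big(W[u,\tilde u]+\frac13W[\mathbf v,\tilde{\mathbf v}]\big)$ to the surface term, where $W[u,\tilde u]=u^\dagger\tilde u'-u'^\dagger\tilde u$.

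By parity, a constant term arises only between $A$ and some $c_l$ with $K+l=4$. This is impossible for $l\ge2$, which needs $K\ge l+2$. The result is

$$\begin{aligned}\delta E+\beta^4\,{\rm Pf}\!\int\frac{|\Phi|^2}{r^6}d^3r=4\pi\big[&A^\dagger(\delta B+\beta^4\tau_B)-B^\dagger(\delta A+\beta^4\tau_A)\\&-\mathbf C^\dagger\!\cdot(\delta\mathbf D+\beta^4\boldsymbol\tau_D)\big],\end{aligned} \tag{D6}$$

with

$$\tau_A=-\big(\tfrac{1537}{7200}\hat Q_0^2+\tfrac{187}{1200}\hat V_2\big)A,\qquad\boldsymbol\tau_D=-\tfrac{49}{1200}\hat{\mathbf V}_1A,$$

$$\tau_B=\big(\tfrac{113}{1440}\hat Q_0^2-\tfrac{61}{720}\hat V_2\big)B+\tfrac1{240}\hat{\mathbf V}_1\cdot\mathbf C .$$

The tail is thus equivalent to the finite-part shift in Eq. (7), together with the addition of $\beta^4\tau$ to $A$, $B$ and $\mathbf D$ in the tail-free problem. Making this addition in Eqs. (D4) and (D5), and eliminating $\mathbf C_0$ and $\mathbf D_0$, gives Eqs. (6).

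By Appendix C, the level depends analytically on all these perturbations, so cross terms with the tail begin at fifth order. Result 2(c) bounds the effect of the omitted boundary terms. This proves Result 3. ∎

## References

[1] D.-W. Xiao, R. Zhang, and P. Zhang, arXiv:2108.01025.

[2] K. Huang and C. N. Yang, Phys. Rev. **105**, 767 (1957).

[3] T. Busch, B.-G. Englert, K. Rzążewski, and M. Wilkens, Found. Phys. **28**, 549 (1998).

[4] D. Blume and C. H. Greene, Phys. Rev. A **65**, 043613 (2002); E. L. Bolda, E. Tiesinga, and P. S. Julienne, Phys. Rev. A **66**, 013403 (2002).

[5] R. Stock and I. H. Deutsch, arXiv:physics/0509211.

[6] T. Weiss Attia, I. Horin, and B. Bazak, arXiv:2608.26865.

[7] B. Wang, F. Yang, and P. Zhang, arXiv:2606.02987.

[8] F. Werner and Y. Castin, arXiv:1204.3204, Appendix D.

[9] X. Zhang, arXiv:1905.05275.

[10] H. Zhang, D. Bai, X. Zhang, and Z. Ren, arXiv:2509.11072.

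[11] Y. Chen and B. Gao, Phys. Rev. A **75**, 053601 (2007).

[12] R. Du, arXiv:2402.01409.

[13] S. Albeverio, F. Gesztesy, R. Høegh-Krohn, and H. Holden, *Solvable Models in Quantum Mechanics* (Springer, 1988).

[14] J. Dereziński, C. Gaß, and B. Ruba, *Point potentials on Euclidean space, hyperbolic space and sphere in any dimension*, Ann. Henri Poincaré.

[15] B. Gao, Phys. Rev. A **58**, 4222 (1998); V. V. Flambaum, G. F. Gribakin, and C. Harabati, Phys. Rev. A **59**, 1998 (1999).

[16] *NIST Digital Library of Mathematical Functions*, https://dlmf.nist.gov.
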